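# Counting the extensions of three conservation laws by variation of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen and Kogan classified the functions whose Hessian is diagonal in a given non-rich frame on $\mathbb R^3$, when the associated algebraic constraint has rank one. There are seven possibilities, and all occur. We give a short, self-contained proof. Dividing by a solution of maximal rank reduces the classification to linear algebra and one Goursat problem in the plane, with no integrability conditions to compute. A single family of polynomial frames, solved by hand, realizes all seven cases.

## 1. The theorem

An extension of a system $u_t+f(u)_x=0$ is the density $\eta(u)$ of an additional conservation law. For a strictly hyperbolic system, the extensions are the functions whose Hessian is diagonal in the eigenframe of $Df$. Following Jenssen and Kogan [5], we prescribe the frame and ask for all such Hessians near a point.

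### The β-system

Fix $1\le N\le\infty$. Let $r_1,r_2,r_3$ be a $C^{N+1}$ frame on an open set $\Omega\subset\mathbb R^3$, with dual coframe $\ell^1,\ell^2,\ell^3$. Put $\Gamma_{ij}^k=\ell^k(D_{r_i}r_j)$, where $D$ is the ordinary directional derivative. There is no summation convention. The frame is *rich* if $\Gamma_{ij}^k=\Gamma_{ji}^k$ for all distinct $i,j,k$.

For $\beta=(\beta_1,\beta_2,\beta_3)$ of class $C^N$, let $g_\beta=\sum_j\beta_j\,\ell^j\otimes\ell^j$. By Poincaré's lemma, $g_\beta$ is locally a Hessian if and only if its rows are closed 1-forms. Equivalently,

$$
(D_{r_i}g_\beta)(r_j,r_k)=\delta_{jk}\,r_i\beta_j-\Gamma_{ij}^k\beta_k-\Gamma_{ik}^j\beta_j
$$

must be symmetric in $i,j$. This is the *β-system*:

$$
r_i\beta_j=(2\Gamma_{ij}^j-\Gamma_{ji}^j)\beta_j-\Gamma_{jj}^i\beta_i\qquad(i\ne j),\tag{D}
$$

$$
P_1=P_2=P_3,\qquad\text{where } P_i=\Gamma_{ij}^k\beta_k+\Gamma_{ik}^j\beta_j,\quad\{i,j,k\}=\{1,2,3\}.\tag{A}
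$$

The *rank* of (A) is its rank as a linear system in $\beta$. A solution is *non-degenerate* if none of its components vanishes.

### Regular points

For $q\in\Omega$, let $E_q\subset\mathbb R^3$ be the vector space of values at $q$ of solutions defined near $q$. Define three integers:

- $d(q)=\dim E_q$;
- $m(q)$ is the number of coordinates that do not vanish identically on $E_q$;
- $\nu(q)$ is the number of unknowns that actually occur in the equations $P_i-P_j=0$ at $q$.

Call a point *regular* if $d,m,\nu$ are constant near it. These functions are bounded and lower semicontinuous. So in any nonempty open set, a point maximizing $d+m+\nu$ is regular. The regular points therefore form an open dense set.

**Theorem.** *Suppose that (A) has rank at least $1$. Near a regular point, the solutions of the β-system are described by one row of the following table. Every row occurs for a non-rich frame for which (A) has rank exactly $1$.*

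| Case | General solution | $(d,m)$ |
|---|---|---|
| (1) | $\beta=0$ | $(0,0)$ |
| (2) | Two components vanish; the third depends on one function | $(1,1)$ |
| (3a) | One component vanishes; the others depend on two functions | $(2,2)$ |
| (3b) | One component vanishes; the others depend on one common constant | $(1,2)$ |
| (4a) | Depends on one function and one constant | $(2,3)$, with $\nu=2$ |
| (4b) | Depends on two constants | $(2,3)$, with $\nu=3$ |
| (4c) | Depends on one constant | $(1,3)$ |

*Here "function" means an arbitrary $C^N$ function of one variable. In cases (4a)–(4c) there is a non-degenerate solution.*

For non-rich frames of rank 1, this is the main theorem of [5], Theorem 4.6 in the arXiv numbering.

Regularity makes explicit the constant-rank convention used in [5, §5], and it loses nothing. Each branch of that proof fixes $\nu$, and each of its seven conclusions fixes $(d,m)$. Hence any open set on which that proof yields one of the seven descriptions consists of regular points. Section 5 shows that the statement can fail at other points.

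## 2. Previous work and what is new

The β-system goes back to Conlon and Liu [3]. When (A) has rank 0, its solutions depend on three functions of one variable. This is classical (see [3], [6] and [5, Theorem 3.1]) and is not our subject.

The only earlier proof of the theorem that I know is that of Jenssen and Kogan. It eliminates one unknown and branches on $\nu$. It then branches on the vanishing of coefficients and on the ranks of systems of integrability conditions, and applies the theorems of Frobenius, Darboux and Cartan–Kähler. Several compatibility checks are omitted, as are the "lengthy calculations" of the Cartan–Kähler step, which also requires analytic data. The seven cases are realized by separate examples, with supporting Maple code.

Benfield, Jenssen and Kogan later extended Darboux's theorem to non-commuting frames without analyticity [1]. They also studied the companion problem for fluxes [2]. Applying [1] here would still require checking the integrability conditions, together with a stable configuration condition.

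The new points of this paper are the following.

1. **The classification uses no integrability conditions or curvature identities.** We sort frames by the solutions they have, and express every solution through at most two of them. Beyond calculus, we need only Frobenius' theorem for a plane field and Lemma 2, which is proved below.
2. **One calculation gives all seven examples.**
3. **The hypotheses are weaker.** The proof works for $C^2$ frames, rich or not, of rank 1 or 2.

The device used is classical variation of constants. The resulting equations (D′) have the form of Tsarev's equations for commuting flows [6]. Division by the particular solution coming from $|u|^2/2$ appears, for orthogonal frames, in [5, §2.4].

The calculations in [5] remain useful for a different task: deciding the case of a given frame when no solutions are known.

## 3. Proof of the classification

We begin with two standard facts.

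**Lemma 1.** *If $\beta_k$ is absent from (A) near $p$, there is a $C^{N+1}$ function $w_k$ near $p$, with $w_k(p)=0$, such that $dw_k$ is a nonzero multiple of $\ell^k$.*

*Proof.* The coefficients of $\beta_k$ in $P_i,P_j,P_k$ are $\Gamma_{ij}^k,\Gamma_{ji}^k,0$. They are equal, so $\ell^k([r_i,r_j])=0$. By Frobenius' theorem, the involutive plane field $\ker\ell^k$ is tangent to the level sets of a submersion. ∎

**Lemma 2** (Goursat problem; cf. [4]). *Let $\kappa_1,\kappa_2$ be $C^N$ functions of $(w_1,w_2)$ near $0$. The system*

$$
\partial_2f_1=\kappa_1(f_1-f_2),\qquad \partial_1f_2=\kappa_2(f_2-f_1)\tag{G}
$$

*has a unique local $C^N$ solution for any $C^N$ data $f_1(w_1,0)=\varphi_1(w_1)$ and $f_2(0,w_2)=\varphi_2(w_2)$.*

*Proof.* The problem is $f=\varphi+Kf$, where

$$
Kf=\Big(\int_0^{w_2}\kappa_1(f_1-f_2)\,dw_2,\ \int_0^{w_1}\kappa_2(f_2-f_1)\,dw_1\Big).
$$

Work on a square $|w_i|\le\delta$ with $4\delta\max|\kappa_i|\le1$. In the sup norm, Leibniz' rule gives

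$$
\|\partial^\alpha Kf\|\le\tfrac12\|\partial^\alpha f\|+C_\alpha\sum_{|\gamma|<|\alpha|}\|\partial^\gamma f\|.
$$

So for each finite $n\le N$, the map $K$ is a contraction of $C^n$ in the norm $\sum_{|\alpha|\le n}\theta^{|\alpha|}\|\partial^\alpha f\|$, once $\theta>0$ is small. There is thus a unique continuous solution, and it lies in each of these spaces. ∎

### Dividing by a solution

Work near a regular point $p$. If $d=0$, we are in case **(1)**. Otherwise $d\in\{1,2\}$, because (A) is nontrivial, and $d\le m\le3$.

A generic vector of $E_p$ has $m$ nonzero entries. Choose a solution $b$ with such a value at $p$, and relabel so that $b_1,\dots,b_m\neq0$ near $p$. Since $m$ is constant, every solution has $\beta_j=0$ for $j>m$. We may therefore write

$$
\beta_j=b_jf_j,\qquad\text{with } f_j=0\text{ for }j>m.
$$

Subtract $f_j$ times equation (D) for $b$ from equation (D) for $\beta$. This shows that (D) is equivalent to

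$$
b_j\,r_if_j=\Gamma_{jj}^i\,b_i\,(f_j-f_i)\qquad(i\ne j,\ j\le m).\tag{D′}
$$

The equations with $j>m$ hold automatically: there $b_j=0$, and (D) for $b$ gives $\Gamma_{jj}^ib_i=0$.

### The case $d=1$

Every solution has the form $\beta=\lambda b$ for a function $\lambda$, and every such $\beta$ satisfies (A). The right side of (D′) vanishes. So (D′) says that $r_i\lambda=0$ whenever some $j\le m$ differs from $i$.

If $m\ge2$, this means that $\lambda$ is constant. We obtain **(3b)** for $m=2$ and **(4c)** for $m=3$.

If $m=1$, it means that $r_2\lambda=r_3\lambda=0$. A nonzero row of the Hessian $b_1\,\ell^1\otimes\ell^1$ is an exact form $dw$ proportional to $\ell^1$. The solutions are therefore $\beta=F(w)\,b$ with $F$ arbitrary. This is **(2)**.

### The case $d=2$

Now $E_q$ is exactly the plane defined by (A). Choose a second solution $c=(b_jh_j)_j$, with $c(p)$ independent of $b(p)$. Then $h$ solves (D′), and $h_1,\dots,h_m$ are not all equal at any point near $p$.

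**Suppose $m=2$.** The plane is $\beta_3=0$, so Lemma 1 provides $w_1$ and $w_2$. Complete them to coordinates $(w_1,w_2,t)$. Then $r_3$ is a nonzero multiple of $\partial_t$.

Since $b_3=0$, the equations (D′) with $i=3$ say that $f_1,f_2$ are independent of $t$. On such functions, $r_i=(r_iw_i)\partial_i$ for $i=1,2$. The two remaining equations thus take the form (G), with $C^N$ coefficients $\kappa_1,\kappa_2$.

These coefficients are independent of $t$ as well, because $h$ is a solution:

$$
\kappa_1=\frac{\partial_2h_1}{h_1-h_2},\qquad \kappa_2=\frac{\partial_1h_2}{h_2-h_1}.
$$

Lemma 2 now gives **(3a)**.

**Suppose $m=3$.** The solutions of (A) are $\beta=\lambda b+\mu c$ with functions $\lambda,\mu$. That is, $f_j=\lambda+\mu h_j$. Since $h$ solves (D′), that system becomes

$$
r_i\lambda+h_j\,r_i\mu=0\qquad(i\neq j).\tag{$*$}
$$

The plane (A) has the equation

$$
(h_2-h_3)f_1+(h_3-h_1)f_2+(h_1-h_2)f_3=0.
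$$

As $\nu$ is constant, there are two possibilities.

*If $\nu=3$, the $h_j$ are distinct.* For each $i$, the two equations $(*)$ give $r_i\lambda=r_i\mu=0$. Thus $\lambda$ and $\mu$ are arbitrary constants. This is **(4b)**.

*If $\nu=2$, then $h_1=h_2\ne h_3$ near $p$, after relabelling.* Lemma 1 provides $w=w_3$. The equations $(*)$ with $i=1,2$ say that $r_1$ and $r_2$ annihilate $\lambda$ and $\mu$. In other words, $\lambda$ and $\mu$ are functions of $w$.

Also, (D′) gives $r_2h_1=r_1h_2=0$, so $h_1=h_2=H(w)$ for some $H$. Both equations $(*)$ with $i=3$ now read $\lambda'+H\mu'=0$. The solutions are therefore

$$
\beta=\Big(C-\int_0^wH(\tau)F'(\tau)\,d\tau\Big)\,b+F(w)\,c,
$$

with an arbitrary constant $C$ and an arbitrary function $F$. This is **(4a)**.

Whenever $m=3$, the solution $b$ is non-degenerate. The classification is proved. ∎

## 4. All seven cases occur

Use Cartesian coordinates $(x,y,z)$. Choose $\varepsilon\in\{0,1\}$, $a\in\{-1,0,2\}$ and $\sigma\in\{0,x,y\}$. Put

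$$
w=z+\tfrac12\varepsilon x^2,\qquad s=w+\sigma,
$$

and on $\{s>0\}$ take the frame

$$
r_1=(1,\,s,\,-\varepsilon x),\qquad r_2=(1,\,as,\,-\varepsilon x),\qquad r_3=(0,0,1).
$$

**The frame is non-rich and of rank 1.** Since $r_3$ is constant, $\Gamma_{13}^2=\Gamma_{23}^1=0$. Since $\ell^3=dw$ is closed, $\Gamma_{12}^3=\Gamma_{21}^3$. Hence $P_1=P_2=\Gamma_{12}^3\beta_3$ identically. On the other hand,

$$
D_{r_3}r_1=(0,1,0)=\frac{r_2-r_1}{(a-1)s},
$$

so $\Gamma_{31}^2\ne0=\Gamma_{13}^2$. Thus the frame is not rich. Moreover $P_3$ involves $\beta_2$, so (A) has rank exactly 1.

**Its extensions.** For $i=1,2$ we have $D^2\eta(r_i,r_3)=r_i(\eta_z)$. Both vanish exactly when $\eta_z$ is a function of $w$, that is, when

$$
\eta=G(w)+\psi(x,y).
$$

Then $D^2\eta=G''\,dw^2+\varepsilon G'\,dx^2+D^2\psi$. The remaining condition $D^2\eta(r_1,r_2)=0$ is

$$
\varepsilon G'(w)+\psi_{xx}+(1+a)s\,\psi_{xy}+as^2\psi_{yy}=0.
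$$

Treat $x,y,w$ as independent variables. Fixing $x$ and $y$ shows that $-\varepsilon G'(w)=c_0+c_1w+c_2w^2$ for constants $c_i$.

If $\varepsilon=0$, all $c_i$ vanish and $G$ is arbitrary. If $\varepsilon=1$, we make $c_0=0$ by adding the linear function $c_0z=c_0w-\tfrac12c_0x^2$ to $\eta$. Substituting $w=s-\sigma$ and comparing powers of $s$, the condition becomes

$$
\psi_{xx}=c_2\sigma^2-c_1\sigma,\qquad(1+a)\psi_{xy}=c_1-2c_2\sigma,\qquad a\,\psi_{yy}=c_2.\tag{E}
$$

We need three instances.

- If $\varepsilon=0$, all right sides vanish.
- If $\varepsilon=1$, $a=-1$ and $\sigma=x$, the middle equation forces $c_1=c_2=0$.
- If $\varepsilon=1$ and $a=2$, then (E) prescribes $D^2\psi$. Cross-differentiation shows that it is solvable exactly when $c_2\sigma_y=0$ and $3c_1\sigma_y=2c_2\sigma_x$. This is no restriction for $\sigma=0$. It means $c_2=0$ for $\sigma=x$, and $c_1=c_2=0$ for $\sigma=y$.

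Integrating (E) gives the following complete solution sets. Here $F,G$ are arbitrary functions and $C,C'$ are arbitrary constants.

| Case | $(\varepsilon,a,\sigma)$ | $\eta$ modulo affine functions | $\beta$ |
|---|---|---|---|
| (1) | $(1,2,y)$ | $0$ | $0$ |
| (2) | $(0,2,0)$ | $G(z)$ | $(0,\,0,\,G'')$ |
| (3a) | $(0,0,0)$ | $F(y)+G(z)$ | $(z^2F'',\,0,\,G'')$ |
| (3b) | $(1,-1,x)$ | $Cxy$ | $C(2s,\,-2s,\,0)$ |
| (4a) | $(0,-1,0)$ | $Cxy+G(z)$ | $(2Cz,\,-2Cz,\,G'')$ |
| (4b) | $(1,2,0)$ | $C(2xy-3w^2)+C'(3y^2-4w^3)$ | $C(-2w,2w,-6)+C'(-6w^2,12w^2,-24w)$ |
| (4c) | $(1,2,x)$ | $C(2xy-x^3-3w^2)$ | $C(-2s,\,2s,\,-6)$ |

This completes the proof of the theorem. ∎

## 5. Two complements

Neither is needed for the theorem.

**Regularity cannot be dropped.** In Section 4, take $\varepsilon=\sigma=0$. Let $a=a(y)$ be smooth, with $a=0$ for $y\le0$ and $0<a<1$ for $y>0$. The argument up to (E) never differentiates $a$. So the frame is still non-rich of rank 1, and (E) reads $\psi_{xx}=\psi_{xy}=a\psi_{yy}=0$. The solutions are

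$$
\beta=(z^2F''(y),\,0,\,G''(z)),\qquad\text{subject to }F''=0\text{ on }y\ge0.
$$

Near a point with $y=0$, this set lies strictly between types (2) and (3a).

**Rich frames.** We also recover [5, Theorem 4.5]: *near a regular point of a rich frame of rank 1, only (1), (2) and (3a) occur.*

For a rich frame, (A) reads $\Gamma_{23}^1\beta_1=\Gamma_{13}^2\beta_2=\Gamma_{12}^3\beta_3$. Rank 1 means that exactly one coefficient is nonzero, so we may take (A) to be $\beta_3=0$. Thus $m\le2$, and it remains to show that $m=2$ implies (3a).

The reduction to (G) in Section 3 applies. There the second solution served only to show that $\kappa_1,\kappa_2$ are independent of $t$. We now show this using $b$ alone.

Write $g_b=D^2\eta$ and $\xi=\nabla\eta$. Since $g_b$ has kernel $\mathbb Rr_3$, the map $\xi$ depends only on $(w_1,w_2)$, and $\partial_1\xi,\partial_2\xi$ are linearly independent. For $f=f(w_1,w_2)$, the rows of $g_\beta$ are the components of

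$$
f_1\,\partial_1\xi\,dw_1+f_2\,\partial_2\xi\,dw_2.
$$

Given a point $q$, choose $f$ affine in $(w_1,w_2)$ so that (G) and $f_1-f_2=1$ hold at $q$. All the reductions leading to (G) were pointwise, so this form has zero exterior derivative at $q$. That is,

$$
\partial_1\partial_2\xi+\kappa_1\,\partial_1\xi+\kappa_2\,\partial_2\xi=0.
$$

As $q$ was arbitrary, this determines $\kappa_1,\kappa_2$ as functions of $(w_1,w_2)$. Lemma 2 gives (3a). ∎
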